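\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gr}{\mathrm{G}^+_2(\R^{n+2})}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\title{Second osculating spaces of parallel submanifolds\\
and the real 2-Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of T.~Jentsch, a complete parallel submanifold of dimension at least two
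in the Grassmannian $\Gr$, or in its non-compact dual, is symmetric inside a totally
geodesic submanifold. We give a short proof which uses no classification of totally
geodesic or of symmetric submanifolds. The failure of the second osculating space to be
curvature invariant is measured by operators which commute with the second fundamental
form. Schur's Lemma and the Bianchi identity leave only two ways in which these operators
can be non-zero, and a calculation with $n\times2$ matrices excludes both.
\end{abstract}

\section{Introduction}
One calls a submanifold of a Riemannian symmetric space $N$ {\em parallel} when the
covariant derivative of its second fundamental form vanishes. In a space form, the
complete submanifolds of this kind are {\em symmetric}: the reflections in their normal
spaces preserve them. This goes back to D.~Ferus~\cite{Fe} and W.~Str\"ubing~\cite{Str}.
In other symmetric spaces it fails, because a symmetric submanifold of a totally geodesic
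$\bar M\subset N$ is parallel in $N$ but need not be symmetric there. In the simply
connected spaces of rank one, this accounts for all complete parallel submanifolds apart
from curves. We refer to~\cite[Ch.~9]{BCO} for this fact and for the work of H.~Naitoh
and others on symmetric submanifolds.

Much less is known in higher rank. Products of two space forms were treated by
B.~Mendon\c{c}a and R.~Tojeiro~\cite{MT}. T.~Jentsch developed a general theory
in~\cite{J1,J2}, and in~\cite{J} he obtained the following result for the Grassmannian
$\Gr$ of oriented 2-planes and its non-compact dual $\Gr^*$.

\begin{theorem}[Main Theorem, Jentsch]\label{th:main}
Let $N$ be $\Gr$ or $\Gr^*$. Every complete parallel submanifold $M$ of $N$ with
$\dim(M)\geq2$ is a symmetric submanifold of a totally geodesic submanifold
$\bar M\subset N$. If $M$ is full, i.e.\ lies in no proper totally geodesic submanifold,
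then it is symmetric in $N$.
\end{theorem}

The only proof we know is the original one, which fills an article of some fifty pages.
It starts from S.~Klein's list of the seven types of curvature invariant subspaces of
$T_pN$~\cite{Kl}, and determines which pairs of them are candidates for the tangent space
and the first normal space of $M$. The unwanted pairs are then eliminated one at a time,
in one case by means of Naitoh's theorem on symmetric submanifolds of products.

The proof given here needs none of these classifications. Its main step,
Theorem~\ref{th:alternative}, holds in every symmetric space of compact or non-compact
type.

\subsection{Overview}
By a submanifold we mean, as in~\cite{J}, an isometric immersion $f:M\to N$ of a connected
Riemannian manifold. We omit $f$ from the notation where this does no harm, and write $h$
for the second fundamental form.

\begin{definition}
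The submanifold $M$ is {\em symmetric} in $N$ if it is a symmetric space, with geodesic
symmetries $s_p$, and for each $p\in M$ there is an involutive isometry $\sigma_p$ of $N$
with $\sigma_p\circ f=f\circ s_p$ whose differential at $f(p)$ is $-\Id$ on $T_pM$ and
$\Id$ on the normal space.
\end{definition}

At a point $p$ of a parallel submanifold we consider the tangent space, the {\em first
normal space} and the {\em second osculating space},
\[
W:=T_pM,\qquad U:=\mathrm{span}\{h(x,y)\mid x,y\in W\},\qquad V:=W\oplus U .
\]
Let $R$ be the curvature tensor of $N$. A subspace $E\subset T_pN$ is {\em curvature
invariant} if $R_{u,v}E\subset E$ for all $u,v\in E$. In that case $\exp_p(E)$ is a
complete, injectively immersed, totally geodesic submanifold. It is a symmetric space and
an orbit of a group of isometries of $N$. Besides such textbook facts, for which
see~\cite{He}, we use only the following reduction of the codimension (\cite{D}; see
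also~\cite{DV}).

\begin{theorem}[P.~Dombrowski]\label{th:reduction}
Let $M$ be a parallel submanifold of a symmetric space. If its second osculating space $V$
at some point $p$ is curvature invariant, then $M$ is a submanifold of $\bar M:=\exp_p(V)$,
and the tangent spaces of $\bar M$ along $M$ are the second osculating spaces of $M$.
\end{theorem}

In Section~\ref{se:general} we introduce a space $\cB\subset\so(V)$ which vanishes exactly
when $V$ is curvature invariant, and we show that $\cB\neq0$ leads to one of two special
situations. In Section~\ref{se:grassmannian} we check that neither occurs in the
Grassmannian or its dual (Proposition~\ref{p:invariant}). This replaces the case analysis
of~\cite{J}. The remaining statements, Proposition~\ref{p:symmetric} and
Lemma~\ref{le:isometries}, pass from the infinitesimal to the global result without
assuming that $M$ or $\bar M$ is simply connected.

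\begin{proof}[Proof of Theorem~\ref{th:main}]
The space $V$ is curvature invariant. This is trivial for $n=1$, where $V=T_pN$, and is
Proposition~\ref{p:invariant} for $n\geq2$. By Theorem~\ref{th:reduction}, $M$ is a
parallel submanifold of a totally geodesic $\bar M$, with $T_p\bar M=W\oplus U$ at every
$p\in M$.

Let $\sigma$ be $-\Id$ on $W$ and $\Id$ on $U$. By Lemma~\ref{le:pair},
$\g{R_{\cdot,\cdot}\,\cdot}{\cdot}$ vanishes when three arguments lie in one of these two
spaces and the fourth lies in the other. Thus $\sigma$ preserves the curvature tensor of
$\bar M$. If $\dim(\bar M)\geq3$, then $\sigma$ is the differential of an isometry of
$\bar M$ by Lemma~\ref{le:isometries}. If $\dim(\bar M)=2$, then $\sigma=-\Id$ is the
differential of a geodesic symmetry. So $M$ is symmetric in $\bar M$ by
Proposition~\ref{p:symmetric}. If $M$ is full, then $\bar M=N$.
\end{proof}

The strategy of proving that $V$ is curvature invariant and then reducing the codimension
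is taken from~\cite{J}. So are the operators $\bh_x$, the grading of $\so(V)$, the algebra
$\fk_V$, and the idea of applying Schur's Lemma to centralizers in $\so(V)$. What we add is
the space $\cB$, its analysis in Theorem~\ref{th:alternative}, and the arguments of
Section~\ref{se:grassmannian}. Other borrowed arguments are credited where they occur.

\section{Parallel submanifolds of symmetric spaces}\label{se:general}
In this section, $M$ is a parallel submanifold of an arbitrary symmetric space $N$. Let
$\nabla$ be the connection on $f^*TN$ induced from $N$, so that $\nabla R=0$, and put
$D:=\nabla^M\oplus\nabla^\bot$. With $S$ denoting the shape operator, we have
\[
\nabla_x=D_x+\bh_x,\qquad\text{where}\quad \bh_x(y+\xi):=h(x,y)-S_\xi x
\quad(x,y\in W,\ \xi\in W^\bot).
\]
On endomorphisms this reads $\nabla_x=D_x+[\bh_x,\cdot\,]$.

An endomorphism of $V$ is {\em even} if it preserves $W$ and $U$, and {\em odd} if it maps
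each of them into the other. This gives an orthogonal splitting
$\so(V)=\so(V)_+\oplus\so(V)_-$. The operator $\bh_x$ vanishes on $V^\bot$ and will also be
viewed as an element of $\so(V)_-$. Since $D\bh=0$, the spaces $W$ and $U$ form
$D$-parallel bundles, and $V$ and $V^\bot$ are parallel for both connections. The equations
of Gau\ss, Codazzi and Ricci combine to
\begin{equation}\label{eq:gauss}
R_{x,y}=R^D_{x,y}+[\bh_x,\bh_y]\qquad(x,y\in W),
\end{equation}
where $R^D$ is the curvature of $D$.

We identify $\Lambda^2V$ with $\so(V)$ by $(u\wedge v)w=\g{v}{w}u-\g{u}{w}v$. Then
$[A,u\wedge v]=Au\wedge v+u\wedge Av$ and $\g{A}{u\wedge v}=\g{Av}{u}$ for $A\in\so(V)$.
The curvature tensor becomes a linear map $R:\so(V)\to\so(T_pN)$ with
$R(u\wedge v)=R_{u,v}$.

\subsection{The tangent space and the first normal space}
The next lemma and the double commutator in its proof are due to Jentsch~\cite{J1,J}, who
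mentions that the curvature invariance of $U$ also occurs in unpublished work of
E.~Heintze. We include a complete proof.

\begin{lemma}\label{le:pair}
$M$ is locally symmetric. For $x,y\in W$ and $\xi,\eta\in U$, the endomorphisms $R_{x,y}$
and $R_{\xi,\eta}$ preserve both $W$ and $U$.
\end{lemma}
\begin{proof}
For $R_{x,y}$ this follows from~\eqref{eq:gauss}. Let $x,y,z,w$ be $D$-parallel tangent
fields along a curve. The derivative of $\g{R_{x,y}z}{w}$ is a sum of terms with three
tangent arguments and one normal argument, so it vanishes. By~\eqref{eq:gauss}, the
curvature tensor $R^M$ is parallel. Moreover, $Dh=0$ gives
$R^D_{x,y}h(z,w)=h(R^M_{x,y}z,w)+h(z,R^M_{x,y}w)$. Therefore $R^D_{x,y}|_V$, and with it
$R_{x,y}|_V$, is $D$-parallel along the curve.

Suppose that a section $A$ of $\so(V)$ and the section $R(A)|_V$ are both $D$-parallel
along a curve with velocity $x$. Applying $\nabla_x$ and using $\nabla R=0$, we get
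\[
R([\bh_x,A])=[\bh_x,R(A)]\quad\text{on }V.
\]
This applies to $A=z\wedge w$, so $R([\bh_y,z\wedge w])=[\bh_y,R_{z,w}]$ holds on $V$ for
all tangent vectors $y,z,w$ at every point. That identity shows that it also applies to
$A=[\bh_y,z\wedge w]$, for $D$-parallel $y,z,w$. In particular,
\[
R([\bh_x,[\bh_y,x\wedge y]])=[\bh_x,[\bh_y,R_{x,y}]]\quad\text{on }V.
\]
The right hand side preserves $W$ and $U$. On the left,
\[
[\bh_x,[\bh_y,x\wedge y]]=[\bh_x,\;h(x,y)\wedge y+x\wedge h(y,y)]
\equiv h(x,x)\wedge h(y,y)\mod\Lambda^2W .
\]
Since the vectors $h(x,x)$ span $U$, the lemma follows.
\end{proof}

\subsection{The obstruction to curvature invariance}
The endomorphisms $R_{u,v}$ with $u,v\in T_pN$ span a Lie algebra $\fk\subset\so(T_pN)$,
and
\begin{equation}\label{eq:derivation}
[A,R_{u,v}]=R_{Au,v}+R_{u,Av}\qquad(A\in\fk).
\end{equation}
Put $\fk_V:=\{A\in\fk\mid AV\subset V\}$. For $A\in\so(T_pN)$, let $A^V\in\so(V)$ be the
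restriction $A|_V$ followed by the orthogonal projection onto $V$. We define
\[
\rho:\so(V)\to\so(V),\quad \rho(A):=R(A)^V,\qquad\text{and}\qquad
B_{c,\nu}:=(R_{c,\nu})^V\quad(c\in V,\ \nu\in V^\bot).
\]
Let $\cB\subset\so(V)$ be the span of all $B_{c,\nu}$. By the pair symmetry of $R$, the map
$\rho$ is self-adjoint and
\begin{equation}\label{eq:B}
\g{B_{c,\nu}\,a}{b}=\g{R_{a,b}\,c}{\nu}\qquad(a,b\in V).
\end{equation}
Hence, for $A\in\so(V)$,
\begin{equation}\label{eq:perp}
R(A)\in\fk_V\iff A\perp\cB .
\end{equation}
In particular, $V$ is curvature invariant if and only if $\cB=0$.

\begin{lemma}\label{le:commute}
Every $B\in\cB$ is odd and commutes with all $\bh_x$. The map $\rho$ commutes with all
$[\bh_x,\cdot\,]$.
\end{lemma}
The assertion about $\rho$ is known, see~\cite{J1,J2}.
\begin{proof}
By Lemma~\ref{le:pair} and~\eqref{eq:perp}, $\cB$ is orthogonal to
$\so(V)_+=\Lambda^2W\oplus\Lambda^2U$, so its elements are odd. Since $R$, $V$ and $V^\bot$
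are $\nabla$-parallel, the spaces $\cB$ form a $\nabla$-parallel bundle. For a section $B$
of this bundle, the left hand side of
\[
[\bh_x,B]=\nabla_xB-D_xB
\]
is even and the right hand side is odd. So both vanish.

Likewise, $\rho$ preserves $\so(V)_+$ by Lemma~\ref{le:pair}, and then $\so(V)_-$ because
it is self-adjoint. As $\nabla\rho=0$, the commutator of $[\bh_x,\cdot\,]$ with $\rho$
equals $-D_x\rho$. The former reverses parity and the latter preserves it, so both vanish.
\end{proof}

If $N$ is of compact or non-compact type, then its sectional curvature does not change
sign, and $\g{R_{u,v}v}{u}=0$ implies $R_{u,v}=0$. For $v\in T_pN$ we put
\[
Z(v):=\{u\in T_pN\mid u\perp v,\ R_{u,v}=0\}.
\]

\begin{theorem}\label{th:alternative}
Let $N$ be of compact or non-compact type and $\dim(M)\geq2$. If $V$ is not curvature
invariant, then one of the following holds:
\begin{itemize}
\item[(a)] for some $v\neq0$, the space $Z(v)$ has a subspace which is not curvature
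invariant;
\item[(b)] $\dim(W)=\dim(U)=2$, and $[\fk_V,\fk_V]$ acts irreducibly on $V$.
\end{itemize}
\end{theorem}
\begin{proof}
Call a subspace of $V$ a {\em block} if it is invariant under all $\bh_x$ and is the sum of
its intersections with $W$ and $U$. Orthogonal complements of blocks are blocks, so $V$ is
a sum of minimal non-zero blocks. Since $\cB\neq0$, one of these, say $V_1$, is not
annihilated by $\cB$. Let $V_2$ be its orthogonal complement in $V$, and write
$V_i=W_i\oplus U_i$. We use Schur's Lemma in the following form: an even or odd
endomorphism of $V_1$ which commutes with all $\bh_x$ is zero or invertible, because its
kernel is a block.

We claim that every $B\in\cB$ preserves $V_1$ and $V_2$. By the symmetry of $h$ we have
$h(W_1,W_2)\subset V_1\cap V_2=0$, so $U_i$ is spanned by $h(W_i,W_i)$. For $x,y\in W_i$
and $z\in W_j$ with $j\neq i$, Lemma~\ref{le:commute} gives
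\[
\g{Bh(x,y)}{z}=\g{\bh_xBy}{z}=-\g{By}{h(x,z)}=0 .
\]
As $B$ is odd and skew-symmetric, this proves the claim.

Fix $\nu\in V^\bot$ such that the operators $B_c:=B_{c,\nu}$ do not all vanish on $V_1$.
By~\eqref{eq:B}, the first Bianchi identity says that
\begin{equation}\label{eq:bianchi}
\g{B_ab}{c}+\g{B_bc}{a}+\g{B_ca}{b}=0\qquad(a,b,c\in V).
\end{equation}
Taking $a,b\in V_i$ and $c\in V_j$ with $j\neq i$, we see that $B_c$ vanishes on $V_i$.
Hence we can fix a vector $c$, lying in $W_1$ or in $U_1$, such that
\begin{equation}\label{eq:c}
B_c\ \text{is invertible on}\ V_1\ \text{and vanishes on}\ V_2 .
\end{equation}

\medskip\noindent
{\em Case $V_2\neq0$.} Let $A\in\fk_V$ and $0\neq v\in V_2$. By~\eqref{eq:derivation}, we
have $[A|_V,B_c]=B_{Ac,\nu}+B_{c,A\nu}\in\cB$. So $B_cAv=-[A|_V,B_c]\,v$ lies in $V_2$, and
then~\eqref{eq:c} forces $Av\in V_2$. For $u\in V_1$, the claim gives $u\wedge v\perp\cB$,
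so by~\eqref{eq:perp} we may take $A=R_{u,v}$. It follows that $\g{R_{u,v}v}{u}=0$. Thus
$V_1\subset Z(v)$. By~\eqref{eq:B} and~\eqref{eq:c}, $V_1$ is not curvature invariant, and
(a) holds.

\medskip\noindent
{\em Case $V_2=0$.} Now $B_c$ is odd and invertible, so $\dim(W)=\dim(U)=:m$. Let $X$ be
the one of the spaces $W,U$ which contains $c$. In~\eqref{eq:bianchi}, take $a$ in $X$ and
$b$ in the other space. The middle term vanishes because $B_b$ is odd, and we obtain
$B_ac=B_ca$. Therefore $a\mapsto B_a$ is injective on $X$, and $\dim(\cB)\geq m$.

Let $\K$ be the algebra of even endomorphisms of $V$ which commute with all $\bh_x$. It is
a division algebra, and it contains $B_c^{-1}\cB$. For $k,l\in\K$ we have
$k\,h(x,y)=h(x,ky)=h(kx,y)$, and consequently
\[
kl\,h(x,y)=h(kx,ly)=lk\,h(x,y).
\]
So $kl-lk$ vanishes on $U$, hence is zero. Thus $\K$ is a finite field extension of $\R$,
and
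\[
2\leq m\leq\dim(\cB)\leq\dim_\R(\K)\leq2 .
\]
We conclude that $m=\dim(\cB)=2$ and $\dim(V)=4$.

Recall that $\so(4)=\fs\oplus\fs'$ is the orthogonal sum of two ideals isomorphic to
$\so(3)$, given by the left and the right multiplications with imaginary quaternions. Each
acts irreducibly, and $\fs\cup\fs'$ is the set of elements whose square is a multiple of
$\Id$. For $B\in\cB$, the element $B^2$ of $\K$ is self-adjoint. It therefore has a real
eigenvalue and is a multiple of $\Id$. So the plane $\cB$ lies in one of the two ideals,
say in $\fs'$. Its centralizer is then $\fs$, whence $\bh_x\in\fs$ for all $x\in W$.
Further, $\bh_x\neq0$ for $x\neq0$, since otherwise $\R x$ would be a block. Thus the
$\bh_x$ span a plane in $\fs$ and generate $\fs$. By Lemma~\ref{le:commute},
\[
\rho(\fs)=\rho([\fs,\fs])=[\fs,\rho(\fs)],
\]
so $\rho(\fs)$ is an ideal of $\fs$.

This ideal is not zero. Indeed, for a suitable orthonormal basis of $V$, the elements
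\[
A_1=e_1\wedge e_2+e_3\wedge e_4,\quad A_2=e_1\wedge e_3+e_4\wedge e_2,\quad
A_3=e_1\wedge e_4+e_2\wedge e_3
\]
span $\fs$, and the Bianchi identity gives the familiar formula (cf.~\cite{ST})
\[
\sum_{i=1}^3\g{\rho(A_i)}{A_i}=\sum_{i<j}\g{R_{e_i,e_j}e_j}{e_i}.
\]
The terms on the right have the same sign. If their sum were zero, all $R_{e_i,e_j}$ would
vanish and $V$ would be curvature invariant. Hence $\rho(\fs)=\fs$.

Since $\fs\perp\cB$, we have $R(\fs)\subset\fk_V$ by~\eqref{eq:perp}. So the restriction of
$\fk_V$ to $V$ contains $\fs$, and that of $[\fk_V,\fk_V]$ contains $[\fs,\fs]=\fs$. This
proves~(b).
\end{proof}

\begin{remark}
In the case $V_2\neq0$, both $W_1$ and $W_2$ are non-zero, and by~\eqref{eq:gauss} they are
invariant under all $R^M_{x,y}$. The locally symmetric space $M$ is then locally reducible.
So the proof also shows that, in any symmetric space of compact or non-compact type, a
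locally irreducible parallel submanifold of dimension at least three has curvature
invariant second osculating spaces.
\end{remark}

\subsection{Extrinsic symmetries}
The first half of the next proof is Str\"ubing's argument~\cite{Str}. The second half is
the usual argument for coverings of symmetric spaces, cf.~\cite[\S\,8.3]{Wo}.

\begin{proposition}\label{p:symmetric}
Let $M$ be complete. Suppose that for each $p\in M$ there is an isometry $\sigma_p$ of $N$
which fixes $f(p)$ and whose differential there is $-\Id$ on $W$ and $\Id$ on $W^\bot$.
Then $M$ is symmetric in $N$.
\end{proposition}
\begin{proof}
Clearly $\sigma_p^2=\Id$. Let $x\in W$, $\gamma(t):=f(\exp_ptx)$ and
$A(t):=\bh_{\dot\gamma(t)}$. Then
\[
\nabla_t\dot\gamma=A\dot\gamma,\qquad\nabla_tA=D_tA+[A,A]=0 .
\]
This system of ordinary differential equations is invariant under the isometries of $N$,
and $\sigma_p$ transforms the initial data $(x,\bh_x)$ into $(-x,\bh_{-x})$. Therefore
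\begin{equation}\label{eq:reflect}
\sigma_p(f(\exp_px))=f(\exp_p(-x)).
\end{equation}

It remains to show that $M$ is a symmetric space. Its universal covering $\tilde M$ is one,
by Lemma~\ref{le:pair}. Let $\tilde f:\tilde M\to N$ be the induced immersion, and let
$\Gamma$ be the group of isometries $g$ of $\tilde M$ with $\tilde f\circ g=\tilde f$. It
contains the deck group, and by~\eqref{eq:reflect} it is normalized by the geodesic
symmetries $s_q$ of $\tilde M$. Since $\tilde f$ is an immersion, $\Gamma$ is discrete and
acts freely. By continuity, it is then centralized by all transvections $s_{q'}s_q$.

Given $g\in\Gamma$ and $q\in\tilde M$, let $q'$ be the midpoint of a geodesic from $q$ to
$gq$, and put $\tau:=s_{q'}s_q$. Then $\tau q=gq$ and
\[
gs_qgs_q(q)=gs_q\tau(q)=g\tau^{-1}(q)=\tau^{-1}g(q)=q .
\]
Hence $s_qgs_q=g^{-1}$. So $s_q$ normalizes the deck group and descends to $M$.
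\end{proof}

\section{Parallel submanifolds of $\Gr$}\label{se:grassmannian}
Let $n\geq2$, and let $N$ be $\Gr$ or $\Gr^*$. Put $\epsilon:=1$ in the first case and
$\epsilon:=-1$ in the second. These are simply connected symmetric spaces of rank two, of
compact and non-compact type, respectively. We identify $T_pN$ with the real $n\times2$
matrices, scaling the metric so that $\g{u}{v}=\mathrm{trace}(u^Tv)$. In the Cartan
decomposition, $u$ corresponds to
$\left(\begin{smallmatrix}0&u\\-\epsilon u^T&0\end{smallmatrix}\right)$, and the formula
$R_{u,v}w=-[[u,v],w]$ becomes
\begin{equation}\label{eq:R}
\epsilon R_{u,v}w=(uv^T-vu^T)\,w+w\,(v^Tu-u^Tv).
\end{equation}
In particular,
\begin{equation}\label{eq:sec}
2\epsilon\g{R_{u,v}v}{u}=|uv^T-vu^T|^2+|v^Tu-u^Tv|^2 .
\end{equation}
The action of $\mathrm{O}(n)\times\mathrm{O}(2)$ by left and right multiplication preserves
the metric and $R$. Since $N$ is simply connected, it is induced by isometries of $N$.

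\subsection{Curvature invariance of the second osculating space}

\begin{proposition}\label{p:invariant}
The second osculating spaces of a parallel submanifold $M\subset N$ with $\dim(M)\geq2$ are
curvature invariant.
\end{proposition}
\begin{proof}
Otherwise (a) or (b) of Theorem~\ref{th:alternative} holds.

For~(a): by the singular value decomposition, we may assume that $v$ has the columns
$\lambda e_1$ and $\mu e_2$, where $\lambda\geq\mu\geq0$ and $\lambda>0$.
By~\eqref{eq:sec}, $Z(v)$ consists of the matrices $u\perp v$ for which $uv^T$ and $v^Tu$
are symmetric. This means
\[
\lambda u_{11}+\mu u_{22}=0,\quad\lambda u_{21}=\mu u_{12},\quad
\lambda u_{12}=\mu u_{21},\quad\lambda u_{i1}=\mu u_{i2}=0\ \ (i\geq3).
\]
If $\lambda>\mu>0$, then $Z(v)$ is a line. If $\lambda=\mu$, it is the plane of symmetric
trace-free $2\times2$ matrices, which is curvature invariant because~\eqref{eq:R} is a
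double commutator there. If $\mu=0$, the matrices in $Z(v)$ have first column zero, and for
such matrices $\epsilon R_{u,u'}w=\g{u'}{w}u-\g{u}{w}u'$. In each case every subspace of
$Z(v)$ is curvature invariant. So (a) is impossible.

For~(b): since $\so(2)$ is Abelian, \eqref{eq:R} shows that $\fl:=[\fk_V,\fk_V]$ acts by
left multiplication with skew-symmetric matrices. Hence the bilinear map
$(u,v)\mapsto u^Tv$ is $\fl$-invariant. On the irreducible $\fl$-module $V$, every
invariant symmetric bilinear form is a multiple of the metric. Splitting $u^Tv$ into its
symmetric and skew-symmetric parts, we obtain
\[
u^Tv=\g{u}{v}P+\omega(u,v)J\qquad(u,v\in V),
\]
where $P$ is a fixed symmetric matrix,
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\omega$ is an
invariant 2-form on $V$. For $u,v,w\in V$, Equation~\eqref{eq:R} now reads
\begin{equation}\label{eq:RV}
\epsilon R_{u,v}w=\big(\g{v}{w}u-\g{u}{w}v\big)P
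+\big(\omega(v,w)u-\omega(u,w)v-2\omega(u,v)w\big)J .
\end{equation}
The kernel of $\omega$ and the spaces $\{v\in V\mid vJ\in V\}$ and
$\{v\in V\mid vP\in V\}$ are $\fl$-invariant, so each of them is $0$ or $V$.

Let $x,y$ be an orthonormal basis of $W$, and recall that $R_{x,y}V\subset V$. Suppose that
$VJ\not\subset V$. Then~\eqref{eq:RV} gives
$\omega(y,\xi)x-\omega(x,\xi)y-2\omega(x,y)\xi=0$ for all $\xi\in U$. Thus $x$ lies in the
kernel of $\omega$, and $\omega=0$. Therefore the second summand of~\eqref{eq:RV} always
lies in $V$, whether or not $VJ\subset V$. Now $R_{x,y}y\in V$ yields $xP\in V$, hence
$VP\subset V$. By~\eqref{eq:RV}, $V$ is curvature invariant, a contradiction.
\end{proof}

\subsection{Isometries of totally geodesic submanifolds}
For simply connected $\bar M$, the following lemma is a classical theorem of \'E.~Cartan.
Its only purpose is to avoid replacing $\bar M$ by a covering space in
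Theorem~\ref{th:main}.

\begin{lemma}\label{le:isometries}
Let $E\subset T_pN$ be curvature invariant with $\dim(E)\geq3$, and let
$\bar M:=\exp_p(E)$. Every linear isometry $\sigma$ of $E$ which preserves $R$ is the
differential of an isometry of $\bar M$.
\end{lemma}
\begin{proof}
Call two tangent vectors of $N$ congruent if an isometry of $N$ maps one to the other. We
claim that $\sigma u$ is congruent to $u$, for every such $\sigma$ and every $u\in E$.

If $\bar M$ has rank one, then the isometries $\exp(R_{v,w})$ with $v,w\in E$ generate a
group which is transitive on the unit sphere of $E$, and the claim follows. Otherwise $u$
lies in a flat plane $\fa\subset E$. The commuting self-adjoint operators
$z\mapsto R_{z,a}a$ with $a\in\fa$ have a common eigenvector $z\in E\cap\fa^\bot$. Its
eigenvalue is $\epsilon\alpha(a)^2$ for a root $\alpha$ of $N$ with respect to $\fa$. The
vector $\sigma z$ shows that $\alpha\circ\sigma^{-1}$ is a root with respect to the flat
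plane $\sigma\fa$. Use isometries of $N$ to identify both $\fa$ and $\sigma\fa$ with the
plane of matrices $(a_1e_1,a_2e_2)$. The roots are then $\pm a_1\pm a_2$ and, for $n\geq3$,
also $\pm a_1,\pm a_2$. An orthogonal map of this plane which takes some root to a root is
a signed permutation of $(a_1,a_2)$, and is therefore induced by
$\mathrm{O}(n)\times\mathrm{O}(2)$. This proves the claim.

Let $\pi:X\to\bar M$ be the universal covering. By Cartan's theorem, $\sigma$ is the
differential of an isometry $g$ of $X$. The isometries of $N$ which preserve $\bar M$ act
transitively on it, so the claim shows that $\pi_*u$ and $\pi_*g_*u$ are congruent for all
$u\in TX$. Suppose that $\pi(q)=\pi(q')$, and write $q'=\exp_q(u)$. The geodesic of $N$
with initial velocity $\pi_*u$ is back at its starting point at time one. Hence so is the
geodesic with initial velocity $\pi_*g_*u$, which means that $\pi(gq)=\pi(gq')$. The same
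holds for $g^{-1}$. Thus $g$ descends to an isometry of $\bar M$.
\end{proof}

\end{document}
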